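\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathbb W}
\newcommand{\m}{\mathfrak m}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Classification of positive solutions in arbitrary domains]{Positive solutions of semilinear elliptic equations with Hardy potential: classification without restrictions on the domain or the potential}
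\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nonnegative solutions of
$$-\Delta u-Vu+u^q=0,\qquad q>1,\leqno{(E)}$$
in an arbitrary domain $\Omega\subset\R^N$ and for an arbitrary locally H\"older continuous potential $V$. This covers the Hardy potential $\mu/\mathrm{dist}(x,\partial\Omega)^2$ for every real $\mu$, with no assumption on $\partial\Omega$. In this generality $\Delta+V$ need not have positive harmonic functions, even near the boundary, and we take the boundary trace on a space of curves. We prove that solutions are in order-preserving bijection with pairs formed by a quasi-closed family of curves and a quasi-Radon measure on its complement. These pairs are described without reference to $(E)$, and every solution is given by an exact variational formula in terms of its trace. For Hardy potentials we deduce a comparison principle along curves, valid in every domain. We also identify the solution that destroys uniqueness above the Hardy constant: it is the modulus of the curves that stay away from the boundary.
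\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction.}
Let $\Omega\subsetneq\R^N$ be a domain, $\delta(x)=\mathrm{dist}(x,\partial\Omega)$, $q>1$ and $\mu\in\R$. Our aim is to describe all positive solutions of
\begin{equation*}\tag{$P_\mu$}\label{Pmu}
-\Delta u-\frac{\mu}{\delta^2}u+u^q=0\quad\text{in }\Omega .
\end{equation*}
Most of the arguments do not use the form of the potential, so we consider
\begin{equation*}\tag{$P$}\label{P}
-\LL u+u^q=0\quad\text{in }\Omega,\qquad \LL=\Delta+V,
\end{equation*}
where $V$ is any real, locally H\"older continuous function. A \emph{solution} is a nonnegative classical solution. It is either positive or identically zero. A function $h$ is \emph{harmonic} if $\LL h=0$, and a solution is \emph{moderate} if it has a harmonic majorant.

Martin's theorem parametrises the positive harmonic functions of an arbitrary domain. Boundary trace theory seeks a nonlinear counterpart; see \cite{Dy,LG2} for this programme and its open problems. For $V=0$ and smooth $\Omega$ it is complete. The fine trace of Dynkin and Kuznetsov \cite{DK} and the precise trace of Marcus and V\'eron \cite{MV} consist of a singular set and a measure on its complement. That these data determine the solution was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy} for $q\le2$ and by Marcus \cite{Ma} for all $q$. Each proof shows that every solution is an increasing limit of moderate ones. An extension to Lipschitz domains was begun in \cite{AM}.

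For \eqref{Pmu} in smooth domains, large solutions were studied in \cite{BMR}, and boundary traces in \cite{MN,GV} and in the paper of Marcus and Moroz \cite{MM}, which is our starting point.

\subsection{The role of the Hardy constant.}
Put
$$C_H(\Omega)=\inf\Big\{\int_\Omega|\nabla\phi|^2dx:\ \phi\in C_c^\infty(\Omega),\ \int_\Omega\phi^2\delta^{-2}dx=1\Big\}.$$
If $\mu>C_H(\Omega)$, the operator in \eqref{Pmu} has no positive harmonic function, and hence no Martin boundary. The observation of \cite{MM} is that, for smooth $\Omega$ and $\mu<1/4$, such functions still exist in a strip along $\partial\Omega$. This suffices to define a normalised trace for solutions that are moderate in the strip. That trace does not always determine the solution: for $C_H(\Omega)<\mu<1/4$ there is a positive solution with trace zero \cite{BMR,MM}.

The strip is of no help when $\mu>1/4$. In a nonsmooth domain it can fail for smaller $\mu$, because the local Hardy constant at a sharp re-entrant corner is less than $1/4$ \cite{Da}. Even when a Martin boundary exists it can be too small, as Appendix~\ref{app} shows on a flat surface. A theory without restrictions therefore needs a different boundary. We use the curves themselves in place of their endpoints.

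\subsection{Curves, flows and boundary trace.}
Throughout,
$$p=\frac{q}{q-1},\qquad \kappa=(q-1)^{1-p},\qquad 0\cdot\infty=0,$$
and $D$ denotes a smooth domain with $D\Subset\Omega$.

A \emph{curve} is a continuous map $\gamma:[0,\zeta)\to\Omega$, $0<\zeta\le\infty$, such that $\zeta=\infty$ or the range of $\gamma$ is not relatively compact in $\Omega$. An \emph{arc} is a continuous map $\beta:[0,t]\to\Omega$, and $e(\beta)=\beta(t)$ is its endpoint. The spaces $\X$ of curves and $\PP$ of arcs carry their usual standard Borel structures. We write $\gamma_t=\gamma|_{[0,t]}$, and $\beta*\gamma$ for concatenation. A Borel set $\Gamma\subset\X$ is \emph{invariant} if
$$\beta*\gamma\in\Gamma\iff\gamma\in\Gamma .$$
An example is the set of curves that converge to a point of a given Borel subset of $\partial\Omega$.

Let $\mathbb E_x$ refer to Brownian motion with generator $\Delta$, started at $x$ and killed on leaving $\Omega$, and let $\tau_D$ be the exit time from $D$. Define two measures on $\PP$ by
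\begin{align*}
\int F\,d\m_x&=\mathbb E_x\int_0^\zeta e^{\int_0^tV(\gamma(s))ds}F(\gamma_t)\,dt,\\
\int F\,d\W^D_x&=\mathbb E_x\Big[e^{\int_0^{\tau_D}V(\gamma(s))ds}F(\gamma_{\tau_D})\Big],\qquad x\in D .
\end{align*}
Their images under $e$ are the Green measure and the harmonic measure of $\LL$, when these exist. Unlike their images, they are $\sigma$-finite for every $V$.

A \emph{density} is a Borel function $\vr:\PP\to[0,\infty]$. It gives each curve a length, and it has an energy at each point:
$$\ell_\vr(\gamma)=\int_0^\zeta\vr(\gamma_t)\,dt,\qquad \E_x(\vr)=\kappa\int\vr^p\,d\m_x .$$
Following Fuglede \cite{Fu1}, the \emph{modulus} of $\Gamma\subset\X$ is
$$\Mod_x(\Gamma)=\inf\{\E_x(\vr):\ \ell_\vr\ge1\text{ on }\Gamma\}.$$
We call $\Gamma$ \emph{$x$-polar} if $\Mod_x(\Gamma)=0$, and \emph{polar} if this holds for every $x$. When $x$ is fixed, \emph{q.e.}\ means outside an $x$-polar set. The curves that do not start at $x$ form an $x$-polar set.

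\begin{definition}
A \emph{flow} is a family $\nu=(\nu_x)_{x\in\Omega}$ of measures on $\X$ with the following properties. It is a countable sum of finite Borel kernels, $\nu_x$ is carried by the curves starting at $x$, and
\begin{equation}\label{flow}
\int F\,d\nu_x=\iint F(\beta*\gamma)\,d\nu_{e(\beta)}(\gamma)\,d\W^D_x(\beta)
\end{equation}
for all $D$, all $x\in D$ and all Borel $F\ge0$. The flow is \emph{diffuse} if each $\nu_x$ vanishes on $x$-polar Borel sets.
\end{definition}

Flows are linear objects and do not depend on $q$. If $\nu$ is finite, then $h(x)=\nu_x(\X)$ is harmonic and $\nu_x$ is $h(x)$ times the law of Doob's $h$-process. Thus finite flows are the same as nonnegative harmonic functions.

\begin{definition}\label{adm}
Let $\Ss$ be an invariant set and $\nu$ a diffuse flow that vanishes on $\Ss$. The pair $(\Ss,\nu)$ is \emph{admissible} if for every $x$ there are countably many densities $\vr_j$ such that
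$$\E_x(\vr_j)<\infty,\qquad \nu_x\{\ell_{\vr_j}<1\}<\infty,\qquad \X\setminus\Ss=\bigcup_j\{\ell_{\vr_j}<1\}\quad\text{q.e.}$$
Two pairs with the same flow are identified if their sets differ by a polar set.
\end{definition}

The sets $\{\ell_\vr<1\}$ with $\vr$ of finite energy play the part of quasi-open sets. In this language $\Ss$ is quasi-closed and $\nu$ is quasi-Radon on its complement, as for the precise trace in \cite{MV}.

\begin{definition}\label{trace}
Let $u$ be a positive solution. Let $Q^u_x$ be $u(x)$ times the law of the diffusion with generator $\Delta+2\nabla\log u\cdot\nabla$, started at $x$ and run up to its explosion time. The \emph{trace} of $u$ is the pair $(\Ss(u),\nu^u)$, where
$$A^u(\gamma)=\int_0^\zeta u(\gamma(t))^{q-1}dt,\qquad \Ss(u)=\{A^u=\infty\},\qquad \nu^u_x=\one_{\X\setminus\Ss(u)}\,e^{A^u}Q^u_x .$$
The trace of the zero solution is $(\emptyset,0)$.
\end{definition}

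The trace records only terminal behaviour. This is clear for $\Ss(u)$. For the flow, the density of $\nu^v$ with respect to $\nu^u$ is the limit of $v/u$ along the curve (Lemma~\ref{ratio}).

\subsection{Main results.}
For an invariant set $\Gamma$ and a flow $\nu$ put
\begin{equation}\label{Phi}
\begin{gathered}
J_x(\vr)=\E_x(\vr)+\int(1-\ell_\vr)_+^p\,d\nu_x,\\
\Phi[\Gamma,\nu](x)=\inf\{J_x(\vr):\ \ell_\vr\ge1\text{ on }\Gamma\}.
\end{gathered}
\end{equation}
In the first three statements $\Omega$, $V$ and $q>1$ are arbitrary.

\begin{theorem}[Classification]\label{main}
The trace is a bijection from the set of solutions of \eqref{P} onto the set of admissible pairs. Its inverse is $\Phi$, so that every solution satisfies
\begin{equation}\label{repr}
u=\Phi[\Ss(u),\nu^u].
\end{equation}
Moreover, $u\le v$ if and only if $\Ss(u)\setminus\Ss(v)$ is polar and $\nu^u\le\nu^v$ outside $\Ss(v)$.
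\end{theorem}

Data that are not admissible still produce a solution.

\begin{theorem}\label{exist}
For every invariant set $\Gamma$ and every flow $\nu$, the function $\Phi[\Gamma,\nu]$ is a solution of \eqref{P}. If $\nu$ is diffuse, it is the least solution $v$ such that $\Gamma\setminus\Ss(v)$ is polar and $\nu\le\nu^v$ outside $\Ss(v)$.
\end{theorem}

In particular, $x\mapsto\Mod_x(\Gamma)$ solves \eqref{P}, and $\Mod_x(\X)$ is the maximal solution. Positive solutions exist if and only if $\X$ is not polar. The theory of moderate solutions is the case of finite flows.

\begin{corollary}\label{moder}
A positive solution $u$ is moderate if and only if $\Ss(u)$ is polar and $\nu^u$ is finite. A positive harmonic function is the least harmonic majorant of a solution if and only if its flow is diffuse.
\end{corollary}

We turn to Hardy potentials. Let $\mathcal T$ be the set of curves whose range is relatively compact in $\Omega$.

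\begin{theorem}\label{seed}
Consider \eqref{Pmu} in any domain and put $U_0(x)=\Mod_x(\mathcal T)$. If $\mu\le C_H(\Omega)$, then $U_0\equiv0$. If $\mu>C_H(\Omega)$, then $U_0$ is the least positive solution.
\end{theorem}

This explains the non-uniqueness in \cite{MM}: a trace on $\partial\Omega$ cannot see $\mathcal T$. Between positive solutions nothing else is hidden from the boundary, by the next theorem. Its statement involves no probability.

\begin{theorem}[Comparison along curves]\label{schwarz}
Let $\Omega$ be any domain and let $|V|\le C_0\delta^{-2}$. Suppose that $u,v$ are positive solutions of \eqref{P} with $u(x)>v(x)$ for some $x$. Then there is a polygonal line $\Lambda\subset\Omega$, which starts at $x$ and eventually leaves every compact subset of $\Omega$, such that
\begin{equation}\label{line}
\int_\Lambda v^{q-1}\delta\,ds<\infty\qquad\text{and}\qquad \limsup_{\text{along }\Lambda}\ \frac uv>1 .
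\end{equation}
Suppose also that $\Omega$ is bounded and $V=\mu\delta^{-2}$ with $\mu<C_H(\Omega)$. Then $\Lambda$ can be chosen to have finite length, to end at a point of $\partial\Omega$, and to satisfy
\begin{equation}\label{holder}
\int_{\Lambda(x,z)}\frac{ds}{\delta}\le C\log\frac{C}{\delta(z)}\qquad\forall z\in\Lambda,
\end{equation}
where $\Lambda(x,z)$ is the part of $\Lambda$ between $x$ and $z$.
\end{theorem}

Thus a solution is determined by its asymptotics along the lines on which the integral in \eqref{line} converges. Below the Hardy constant, boundary points that cannot be reached by a line satisfying \eqref{holder} play no role.

\begin{corollary}\label{log}
Let $\Omega$ be any bounded domain and $\mu\in\R$. A solution $v$ of \eqref{Pmu} with $v^{q-1}\ge c\,\delta^{-2}/\log(1/\delta)$ near $\partial\Omega$, for some $c>0$, is the maximal solution.
\end{corollary}

\begin{remark}
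Sections~\ref{s2} and~\ref{s3} use only local elliptic theory and the strong Markov property. Theorems~\ref{main} and~\ref{exist} therefore hold, with the same proofs, on any connected noncompact Riemannian manifold. For $N\ge3$ and $q=(N+2)/(N-2)$ they classify the metrics of a given constant negative scalar curvature, complete or not, in any conformal class.
\end{remark}

The price of this generality is that the trace lives on $\X$ and not on $\partial\Omega$. Reducing it to $\partial\Omega$ requires geometric information, which we do not seek in general. Proposition~\ref{normal} shows how curves reduce to boundary points in the classical case.

The method has several antecedents. For $q=2$, Le Gall \cite{LG1} identified the solutions given by hitting probabilities with capacities on path space, with $Q^u$ as equilibrium measure. The control problem in \eqref{Phi}, with a constraint at a fixed time, is known from \cite{Sc,AJK}, and related capacity recursions on trees appear in \cite{PP}. The set $\Ss(u)$ is a pathwise form of the singular set of \cite{DK}, and the use of the operator $\LL-u^{q-1}$ follows \cite{Ma}. The recovery of the data from the minimiser in Proposition~\ref{ident} is modelled on the treatment of capacitary measures by Dal Maso and Murat \cite{DM}. Finding asymptotic paths by means of diffusions goes back to \cite{Fu2}. What is new, to our knowledge, is that every solution has the form \eqref{Phi}, together with the description of all traces.

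Section~\ref{s2} collects the linear tools. Section~\ref{s3} contains the classification, and Section~\ref{s4} treats Hardy potentials.

\section{Linear equation and modulus of curves}\label{s2}

\subsection{Polar sets.}
The following facts are due to Fuglede \cite{Fu1}.

\begin{lemma}\label{fug}
Fix $x\in\Omega$.

(i) A set $\Gamma$ is $x$-polar if and only if some density with $\E_x(\vr)<\infty$ has $\ell_\vr=\infty$ on $\Gamma$. Countable unions of $x$-polar sets are $x$-polar.

(ii) If Borel functions $\sigma_j$ tend to $0$ in $L^p(\m_x)$, then $\ell_{|\sigma_j|}\to0$ q.e.\ along a subsequence.
\end{lemma}

\begin{proof}
If $\Gamma$ is $x$-polar, add up densities with $\ell_{\vr_j}\ge1$ on $\Gamma$ and $\|\vr_j\|_p\le2^{-j}$. For the converse, multiply $\vr$ by a small constant. Unions are handled by summation in the same way. For (ii), pass to a subsequence with $\|\sigma_j\|_p\le4^{-j}$ and apply (i) to $\sum2^j|\sigma_j|$.
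\end{proof}

Fix an invariant set $\Gamma$ and a flow $\nu$, and let $\A$ be the set of densities with $\ell_\vr\ge1$ on $\Gamma$. We call $\vr$ a \emph{competitor} at $x$ if $\ell_\vr\ge1$ q.e.\ on $\Gamma$. Adding a small multiple of the density in Lemma~\ref{fug}(i) shows that
\begin{equation}\label{qe}
\Phi[\Gamma,\nu](x)\le J_x(\vr)\quad\text{for every competitor $\vr$ at }x .
\end{equation}

\subsection{Splitting at an exit time.}
Let $\PP_D$ be the set of arcs contained in $D$, and put $\vr^D=\vr\one_{\PP_D}$. For an arc $\beta$ of duration $t$ let
$$\eta(\beta)=\Big(1-\int_0^t\vr(\beta_s)\,ds\Big)_+ .$$
If $\eta(\beta)>0$, define the continuation $\vr^\beta(\beta')=\vr(\beta*\beta')/\eta(\beta)$ for arcs $\beta'$ starting at $e(\beta)$, and $\vr^\beta=\infty$ on other arcs. Since $\Gamma$ is invariant, $\vr\in\A$ implies $\vr^\beta\in\A$. Also
$$(1-\ell_\vr(\beta*\gamma))_+=\eta(\beta)\,(1-\ell_{\vr^\beta}(\gamma))_+ .$$
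The strong Markov property and \eqref{flow} now give, for $x\in D$,
\begin{equation}\label{split}
J_x(\vr)\ge\E_x(\vr^D)+\int_{\{\eta>0\}}\eta(\beta)^p\,J_{e(\beta)}(\vr^\beta)\,d\W^D_x(\beta).
\end{equation}
Equality holds if $\vr$ vanishes on all continuations of exit arcs with $\eta=0$. The integrand is Borel because $\m$ and $\nu$ are countable sums of finite kernels.

\subsection{Path measures of Schr\"odinger equations.}\label{doob}
Let $h\in C^2(\Omega)$ be positive with $\LL h=Wh$, $W\ge0$. Let $Q_x$ be $h(x)$ times the law of the diffusion generated by $\Delta+2\nabla\log h\cdot\nabla$. It leaves every $D$ almost surely. For an arc $\beta$ put
$$A(\beta)=\int W(\beta(s))\,ds,\qquad\theta(\beta)=h(e(\beta))\,e^{-A(\beta)} .$$
Girsanov's formula and the strong Markov property (see \cite{Pi}) give
\begin{align}
\int F\,dQ_x&=\iint F(\beta*\gamma)\,dQ_{e(\beta)}(\gamma)\,e^{-A(\beta)}\,d\W^D_x(\beta),\label{Qsplit}\\
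\int\ell_\vr\,dQ_x&=\int\vr\,\theta\,d\m_x .\label{Qdual}
\end{align}
In particular, the image of $Q_x$ under $\gamma\mapsto\gamma_{\tau_D}$ is $\theta\,\W^D_x$. By \eqref{Qdual}, H\"older's inequality and Lemma~\ref{fug},
\begin{equation}\label{diffuse}
\theta\in L^q(\m_x)\ \Longrightarrow\ Q_x\text{ vanishes on $x$-polar Borel sets.}
\end{equation}

\section{Solutions of the nonlinear equation}\label{s3}

\subsection{Preliminaries.}
By the Keller--Osserman estimate (see \cite[\S3.1]{MM}), the solutions in any subdomain are locally uniformly bounded. They therefore form a compact set in $C^2_{\rm loc}$.

For a positive solution $u$ we apply \S\ref{doob} with $h=u$ and $W=u^{q-1}$, so that $Q_x=Q^u_x$. Put
$$\vr_u=(q-1)\theta^{q-1},\qquad w_t(\gamma)=e^{-(q-1)A(\gamma_t)},\qquad w_\zeta=e^{-(q-1)A^u}.$$
Since $(p-1)(q-1)=1$, we have
\begin{equation}\label{ids}
\dot w=-\vr_u,\qquad \kappa\vr_u^{p-1}=\theta,\qquad w_t^{p-1}=e^{-A(\gamma_t)} .
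\end{equation}
Hence $\ell_{\vr_u}=1-w_\zeta$ and $\Ss(u)=\{w_\zeta=0\}$. By \eqref{Qdual},
\begin{equation}\label{energy}
\E_x(\vr_u)=(q-1)\int\theta^q\,d\m_x=\int(1-w_\zeta)\,dQ_x\le u(x).
\end{equation}
For $u\equiv0$ we set $Q_x=0$, $\theta=\vr_u=0$ and $w=1$.

\begin{lemma}\label{tradm}
The trace of a solution is admissible.
\end{lemma}

\begin{proof}
The set $\Ss(u)$ is invariant. The family $\nu^u$ is a flow by \eqref{Qsplit} and the additivity of $A$, and it is diffuse by \eqref{diffuse} and \eqref{energy}. The complement of $\Ss(u)$ is the union over $j\ge2$ of the sets
$$\{w_\zeta>1/j\}=\{\ell_{\vr_u}<1-1/j\},$$
and their $\nu^u_x$-measure is at most $j^{p-1}u(x)$.
\end{proof}

\subsection{The representation formula.}
For $a,b\ge0$ put
$$R(a,b)=a^p-b^p-pb^{p-1}(a-b)\ge0 .$$
In the next lemma we also allow $D=\Omega$, with $\tau_\Omega=\zeta$.

\begin{lemma}\label{basic}
Let $u$ be a positive solution, $x\in D$ and $\tau=\tau_D$. Let $\vr=\vr^D$ have finite energy at $x$, and suppose that $\ell_\vr\ge1$ holds $Q_x$-a.e.\ on $\{w_\tau=0\}$. Then
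\begin{equation}\label{basicineq}
\E_x(\vr)+\int_{\{w_\tau>0\}}(1-\ell_\vr)_+^p\,w_\tau^{1-p}\,dQ_x\ \ge\ u(x)+\kappa\int_{\PP_D}R(\vr,\vr_u)\,d\m_x ,
\end{equation}
with equality for $\vr=\vr_u^D$.

If $D\Subset\Omega$, then $w_\tau>0$ $Q_x$-a.e., and the integral on the left equals $\int\eta^p\,u(e(\beta))\,d\W_x^D$. In that case it suffices that $u\in C^2(\overline D)$ be a solution in $D$ that is positive on $\overline D$.
\end{lemma}

\begin{proof}
Put $\xi=1-\ell_\vr$. It is $Q_x$-integrable by \eqref{Qdual} and \eqref{energy}. By \eqref{ids},
$$\kappa\vr^p=\theta\vr_u+p\,\theta(\vr-\vr_u)+\kappa R(\vr,\vr_u).$$
Integrating over $\PP_D$ and using \eqref{Qdual}, we get
$$\E_x(\vr)=\int\big[1-w_\tau+p(w_\tau-\xi)\big]dQ_x+\kappa\int_{\PP_D}R(\vr,\vr_u)\,d\m_x .$$
Where $w_\tau>0$, convexity gives
$$\xi_+^p\,w_\tau^{1-p}\ge w_\tau+p(\xi-w_\tau).$$
Where $w_\tau=0$, the right side of this inequality is a.e.\ nonpositive by assumption. Adding, and using $Q_x(\X)=u(x)$, we obtain \eqref{basicineq}. If $\vr=\vr_u^D$, then $\xi=w_\tau$ and equality holds throughout. The last assertions follow because the exit arc has law $\theta\,\W_x^D$ and only the values of $u$ in $\overline D$ are used.
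\end{proof}

For $D=\Omega$ the left side of \eqref{basicineq} is $J_x(\vr)$ for the flow $\nu^u$. This proves \eqref{repr} and shows that $\vr_u$ is a minimiser.

\subsection{Existence.}
Let $B\Subset\Omega$ be a ball whose first Dirichlet eigenvalue exceeds $\sup_B|V|$. Then $\W_x^B$ is finite and $\m_x(\PP_B)<\infty$ for $x\in B$. For a Borel function $f:\partial B\to[0,\infty]$ put
$$\Psi_f(x)=\inf_\vr\Big\{\E_x(\vr^B)+\int\eta(\beta)^pf(e(\beta))\,d\W_x^B(\beta)\Big\},\qquad x\in B .$$

\begin{lemma}\label{ball}
$\Psi_f$ is a solution in $B$.
\end{lemma}

\begin{proof}
Let $f$ be smooth and positive. Zero is a subsolution and a large constant is a supersolution, so there is a positive solution in $C^2(\overline B)$ with boundary values $f$. By Lemma~\ref{basic} it equals $\Psi_f$.

Since $\eta\le1$, for bounded $f,f'$ we have
$$|\Psi_f-\Psi_{f'}|(x)\le\int|f-f'|(e(\beta))\,d\W_x^B .$$
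The endpoint distribution of $\W_x^B$ is equivalent to surface measure. Bounded a.e.\ approximation and compactness of the set of solutions therefore prove the lemma for bounded $f$.

In general $\Psi_{f\wedge k}$ increases to a solution $U\le\Psi_f$. Fix $x$, and choose $\vr_k=\vr_k^B$ whose cost for $f\wedge k$ is at most $U(x)+1/k$. This sequence is bounded in $L^p(\m_x)$. By Mazur's lemma, suitable convex combinations $\tilde\vr_k$ of $\{\vr_j:j\ge k\}$ converge in $L^p(\m_x)$ to some density $\vr$. By convexity, the cost of $\tilde\vr_k$ for $f\wedge k$ is still at most $U(x)+1/k$. Since $\m_x(\PP_B)<\infty$, the convergence also holds in $L^1(\m_x)$. Hence the corresponding functions $\eta$ converge $\W_x^B$-a.e.\ along a subsequence. By Fatou's lemma the cost of $\vr$ for $f$ is at most $U(x)$. Thus $\Psi_f=U$.
\end{proof}

\begin{proposition}\label{issol}
For every invariant set $\Gamma$ and every flow $\nu$, the function $\Phi=\Phi[\Gamma,\nu]$ is a solution.
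\end{proposition}

\begin{proof}
Let $B$ be as above. Let $f$ be the essential infimum, with respect to surface measure on $\partial B$, of the Borel functions $y\mapsto J_y(\vr)$, $\vr\in\A$. By Lemma~\ref{ball} it suffices to show that $\Phi=\Psi_f$ in $B$. Fix $x\in B$.

The essential infimum is the infimum of a countable subfamily. Countably many members of $\A$ can be glued along a Borel partition of the starting points. So for $\eps>0$ there is $\sigma\in\A$ with $J_y(\sigma)\le f(y)+\eps$ for a.e.\ $y\in\partial B$.

Given a density $\vr$, keep it on $\PP_B$ and continue it after an exit arc $\beta$ by $\eta(\beta)\sigma$. The result has length at least $1$ on every curve of $\Gamma$ that starts at $x$ and leaves $B$. The curves that never leave $B$ form an $x$-polar set, as the density $\one_{\PP_B}$ shows. We have therefore built a competitor, and equality holds for it in \eqref{split}. By \eqref{qe}, $\Phi(x)\le\Psi_f(x)+\eps\,\W_x^B(\PP)$. Hence $\Phi\le\Psi_f$.

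Conversely, let $\vr\in\A$ and let $Z$ be the Borel set of exit arcs with
$$\eta(\beta)>0,\qquad J_{e(\beta)}(\vr^\beta)<f(e(\beta)).$$
Suppose that $\W_x^B(Z)>0$. Then the analytic set $e(Z)$ has positive surface measure. By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Ke}, there are a Borel set $Y\subset e(Z)$ of positive measure and a Borel map $y\mapsto\beta(y)\in Z$ on $Y$ with $e(\beta(y))=y$. Let $\vr'=\vr^{\beta(y)}$ on arcs starting at $y\in Y$, and $\vr'=\infty$ on all other arcs. Then $\vr'\in\A$ and $J_y(\vr')<f(y)$ on $Y$, which contradicts the definition of $f$. So $\W_x^B(Z)=0$, and \eqref{split} gives $J_x(\vr)\ge\Psi_f(x)$.
\end{proof}

\subsection{Identification of the trace.}

\begin{proposition}\label{ident}
Let $\Gamma$ be invariant, $\nu$ a diffuse flow, $u=\Phi[\Gamma,\nu]$ and $x\in\Omega$. Then:

(i) $\Gamma\subset\Ss(u)$ q.e.;

(ii) $\nu_x=\nu^u_x$ outside $\Ss(u)$;

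(iii) if $\vr$ is a competitor at $x$ with $J_x(\vr)<\infty$, then $\ell_\vr\ge1$ q.e.\ on $\Ss(u)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\vr_u$ is a minimiser.} Let $\vr\in\A$ with $J_x(\vr)<\infty$. Insert $J_y(\vr^\beta)\ge u(y)$ in \eqref{split}, apply Lemma~\ref{basic}, and let $D\uparrow\Omega$. This gives
$$J_x(\vr)\ge u(x)+\kappa\int R(\vr,\vr_u)\,d\m_x ,$$
an inequality that is trivial if $u\equiv0$. By homogeneity, for each $\eps>0$ there is $C_\eps$ with $|a-b|^p\le\eps b^p+C_\eps R(a,b)$. Hence a minimising sequence $\vr_j\in\A$ converges to $\vr_u$ in $L^p(\m_x)$. By Lemma~\ref{fug}, $\ell_{\vr_j}\to1-w_\zeta$ q.e.\ along a subsequence. So $w_\zeta=0$ q.e.\ on $\Gamma$, which is (i). Since $\nu$ is diffuse, Fatou's lemma and \eqref{qe} give $J_x(\vr_u)=u(x)$. In view of \eqref{energy}, this means that
\begin{equation}\label{mass}
\int w_\zeta^p\,d\nu_x=\int w_\zeta\,dQ_x<\infty .
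\end{equation}

\emph{Step 2: the Euler equation.} Call $\psi$ a \emph{test function} if
$$\psi_t(\gamma)=\int_0^t\dot\psi(\gamma_s)\,ds\quad\text{q.e.},$$
where $\dot\psi$ is a real Borel function in $L^p(\m_x)$, and if the terminal value $\psi_\zeta$ belongs to $L^p(\nu_x)$ and vanishes q.e.\ on $\Gamma$. The terminal value exists q.e.\ by Lemma~\ref{fug}.

For real $\eps$ let $\sigma=|\dot w+\eps\dot\psi|$. Then $(1-\ell_\sigma)_+\le|w_\zeta+\eps\psi_\zeta|$ q.e. So $\sigma$ is a competitor, and
$$\kappa\int|\dot w+\eps\dot\psi|^p\,d\m_x+\int|w_\zeta+\eps\psi_\zeta|^p\,d\nu_x\ge u(x),$$
with equality at $\eps=0$. Differentiating there and using \eqref{ids}, we obtain
\begin{equation}\label{EL}
\int\theta\,\dot\psi\,d\m_x=\int w_\zeta^{p-1}\psi_\zeta\,d\nu_x .
\end{equation}
By \eqref{Qdual}, the left side equals $\int\psi_\zeta\,dQ_x$.

\emph{Step 3: proof of (ii).} Let $g$ be a finite product of functions of the form
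$$\int_0^{t\wedge\tau_D}\varphi(s,\gamma(s))\,ds,\qquad \varphi\in C_c([0,\infty)\times\Omega),\quad x\in D .$$
Then $g$ is bounded, and $\dot g$ is bounded and supported in a set of finite $\m_x$-measure. Thus $\psi=wg$ is a test function, and \eqref{EL} gives
$$\int g_\zeta\,w_\zeta\,dQ_x=\int g_\zeta\,w_\zeta^p\,d\nu_x .$$
By \eqref{mass} this also holds for $g=1$. The functions $g_\zeta$ form a multiplicative family. They generate the Borel $\sigma$-field on the curves starting at $x$, since $\gamma(t)$ is recovered from them by letting $D\uparrow\Omega$ and differentiating in time. By the monotone class theorem, $w_\zeta Q_x=w_\zeta^p\nu_x$. This is (ii).

\emph{Step 4: proof of (iii).} Put $\phi_t(\gamma)=\eta(\gamma_t)$, so that $\phi_\zeta=(1-\ell_\vr)_+$. For $k\ge1$, the function $\psi^k=(\phi-kw)_+$ is a test function, with
$$\dot\psi^k=(k\vr_u-\vr)\one_{E_k},\qquad E_k=\{\beta\in\PP:\ \eta(\beta)>k\,e^{-(q-1)A(\beta)}\}.$$
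Multiply \eqref{EL} by $k^{p-1}$ and use \eqref{ids}. This gives
$$\kappa\int_{E_k}(k\vr_u)^{p-1}(k\vr_u-\vr)\,d\m_x\le\int_{\{0<kw_\zeta<\phi_\zeta\}}\phi_\zeta^p\,d\nu_x .$$
By Young's inequality,
$$\int_{E_k}(k\vr_u)^p\,d\m_x\le\int_{E_k}\vr^p\,d\m_x+\frac p\kappa\int_{\{0<kw_\zeta<\phi_\zeta\}}\phi_\zeta^p\,d\nu_x .$$
Both sets on the right decrease to the empty set, because $A$ is finite on arcs. As $J_x(\vr)<\infty$, the right side tends to $0$. Hence $\dot\psi^k\to0$ in $L^p(\m_x)$, and $\psi^k_\zeta\to0$ q.e.\ along a subsequence. On $\Ss(u)$ we have $\psi^k_\zeta=\phi_\zeta$ for all $k$. Thus $\phi_\zeta=0$ q.e.\ on $\Ss(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Propositions~\ref{issol} and~\ref{ident}, $\Phi[\Gamma,\nu]$ is a solution, and it has the two stated properties when $\nu$ is diffuse. If a solution $v$ has these properties, then $\vr_v$ is a competitor at every $x$, and
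$$J_x(\vr_v)\le\E_x(\vr_v)+\int(1-\ell_{\vr_v})^p\,d\nu^v_x=v(x).$$
So $\Phi[\Gamma,\nu]\le v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Traces are admissible by Lemma~\ref{tradm}. The trace map is injective by \eqref{repr} and \eqref{qe}.

Let $(\Ss,\nu)$ be admissible, put $u=\Phi[\Ss,\nu]$ and fix $x$. The densities $\vr_j$ of Definition~\ref{adm} are competitors with $J_x(\vr_j)<\infty$. By Proposition~\ref{ident}(i) and (iii),
$$\Ss\subset\Ss(u)\subset\bigcap_j\{\ell_{\vr_j}\ge1\}=\Ss\quad\text{q.e.}$$
Both $\nu_x$ and $\nu_x^u$ vanish on $\Ss(u)$, and they agree outside it by (ii). So $(\Ss,\nu)$ is the trace of $u$.

If the traces of $u$ and $v$ are ordered as stated, then $u\le v$ by \eqref{repr} and Theorem~\ref{exist}. Conversely, let $0<u\le v$; the case $u\equiv0$ is trivial. Clearly $\Ss(u)\subset\Ss(v)$. Put
$$Q'=\exp\Big(-\int_0^\zeta(v^{q-1}-u^{q-1})(\gamma(t))\,dt\Big)Q_x^u .$$
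The image of $Q'$ under $\gamma\mapsto\gamma_{\tau_D}$ is at most $u(e(\beta))\,e^{-\int_\beta v^{q-1}dt}\,\W_x^D$, and hence at most the image of $Q_x^v$. As $D$ is arbitrary, $Q'\le Q_x^v$. Multiplying by $e^{A^v}$, we get $\nu^u_x\le\nu^v_x$ outside $\Ss(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moder}]
If $\nu^u$ is finite and $\Ss(u)$ is polar, the competitor $\vr=0$ shows that $u$ is dominated by the harmonic function $\nu^u_x(\X)$. Conversely, let $u\le h$ with $h$ harmonic. Then
$$\int e^{A(\gamma_{\tau_D})}\,dQ^u_x=\int u(e(\beta))\,d\W_x^D\le h(x).$$
Letting $D\uparrow\Omega$, we find $Q_x^u(\Ss(u))=0$ and $\nu_x^u(\X)\le h(x)$. Lemma~\ref{basic} now gives $u=\Phi[\emptyset,\nu^u]$. Proposition~\ref{ident}(iii) with $\vr=0$ shows that $\Ss(u)$ is polar. We have also shown that $\nu^u_x(\X)$ is the least harmonic majorant. The last assertion follows because $(\emptyset,\nu)$ is admissible for every finite diffuse flow $\nu$.
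\end{proof}

\subsection{Limits along curves.}

\begin{lemma}\label{ratio}
Let $u,v$ be positive solutions and $x\in\Omega$. For $Q^u_x$-a.e.\ $\gamma\notin\Ss(v)$ the limit
$$\lambda(\gamma)=\lim_{t\uparrow\zeta}\frac vu(\gamma(t))$$
exists and is finite, and it vanishes if $\gamma\in\Ss(u)$. Outside $\Ss(u)\cup\Ss(v)$, the measure $\lambda\nu^u_x$ is the absolutely continuous part of $\nu_x^v$ with respect to $\nu_x^u$. If $u(x)>v(x)$, then
\begin{equation}\label{pos}
Q_x^u\{A^v<\infty,\ \lambda<1\}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put
$$M_t=\frac vu(\gamma(t))\exp\int_0^t(u^{q-1}-v^{q-1})(\gamma(s))\,ds .$$
Up to each time $t\wedge\tau_D$, this is the density of $Q_x^v$ with respect to $Q_x^u$. So it is a nonnegative local martingale. It converges a.s.\ to a finite limit $M$, and $MQ_x^u$ is the absolutely continuous part of $Q_x^v$. Outside $\Ss(v)$ we get $\lambda=Me^{A^v-A^u}$, which proves the first assertions.

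Suppose that \eqref{pos} fails. Then $Q_x^u(\Ss(u)\setminus\Ss(v))=0$, and $\nu_x^u\le\nu_x^v$ outside $\Ss(v)$. We may therefore apply Lemma~\ref{basic} to $u$ with $\vr=\vr_v$, and obtain
$$u(x)\le\E_x(\vr_v)+\int(1-\ell_{\vr_v})^p\,d\nu_x^v=v(x).\qedhere$$
\end{proof}

\section{Hardy potentials}\label{s4}

\subsection{The least positive solution.}

\begin{proof}[Proof of Theorem~\ref{seed}]
The set $\mathcal T$ is invariant, so $U_0$ is a solution. Every positive solution $v$ has $\mathcal T\subset\Ss(v)$, so $U_0\le v$ by Theorem~\ref{exist}.

Let $\mu\le C_H(\Omega)$. By strict domain monotonicity, the first Dirichlet eigenvalue of $-\LL$ in each $D$ is positive. Hence $\m_x(\PP_D)<\infty$. The density $\one_{\PP_D}$ has infinite length on the curves contained in $D$. By Lemma~\ref{fug}, $\mathcal T$ is polar.

Let $\mu>C_H(\Omega)$. Then in some $D$ the first eigenvalue is a negative number $-k$. Let $h>0$ be the eigenfunction, so that $\LL h=kh$, and apply \S\ref{doob} in $D$. The ground state diffusion never leaves $D$, so $Q_x$ is carried by $\mathcal T$. Identity \eqref{Qdual} holds with $\theta(\gamma_t)=h(\gamma(t))e^{-kt}$ on $\PP_D$ and $\theta=0$ elsewhere. It gives
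$$\int\theta^q\,d\m_x=\int\ell_{\theta^{q-1}}\,dQ_x<\infty .$$
By \eqref{diffuse}, $U_0(x)>0$ for $x\in D$. Hence $U_0$ is positive.
\end{proof}

\subsection{Comparison along curves.}
Assume $|V|\le C_0\delta^{-2}$. The Keller--Osserman estimate in the ball $B(z,\delta(z)/2)$ gives $u^{q-1}\le C\delta^{-2}$ for every solution. Harnack's inequality and interior gradient estimates then give
\begin{equation}\label{grad}
|\nabla\log u|\le C/\delta\quad\text{for every positive solution }u .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{schwarz}]
We work with the probability $Q_x^u/u(x)$. Put $T_0=0$, $z_j=\gamma(T_j)$ and $\delta_j=\delta(z_j)$, where $T_{j+1}$ is the first time after $T_j$ at which $|\gamma-z_j|=\delta_j/2$. Almost surely all $T_j$ are finite and $T_j\uparrow\zeta$. By \eqref{grad} there is $c>0$ such that the event
$$H_j=\{T_{j+1}-T_j\ge c\,\delta_j^2\}$$
has conditional probability at least $1/2$, given the past up to $T_j$.

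We use L\'evy's conditional Borel--Cantelli lemma in the following form. If $b_j\ge0$ are uniformly bounded and $b_j$ is determined by the past up to $T_j$, then
\begin{equation}\label{levy}
\sum_jb_j\one_{H_j}<\infty\ \Longrightarrow\ \sum_jb_j<\infty\qquad\text{a.s.}
\end{equation}
Take $b_j=v(z_j)^{q-1}\delta_j^2$. These numbers are bounded, and \eqref{grad} gives $A^v\ge c'\sum b_j\one_{H_j}$. By \eqref{pos} and \eqref{levy}, with positive probability
$$\sum_jb_j<\infty\qquad\text{and}\qquad\lim_j\frac vu(z_j)<1 .$$
Choose such a curve, and let $\Lambda$ be the polygonal line with vertices $z_j$. By \eqref{grad}, its $j$-th segment contributes at most $Cb_j$ to $\int_\Lambda v^{q-1}\delta\,ds$. This proves \eqref{line}. Moreover $v^{q-1}\delta^2\to0$ along $\Lambda$, so $\Lambda$ eventually leaves every compact set.

Now let $\Omega$ be bounded and $V=\mu\delta^{-2}$, with $2\eps:=C_H(\Omega)-\mu>0$. Let $h_D$ solve $-(\LL+\eps\delta^{-2})h_D=1$ in $D$, with zero boundary values. Testing with $h_D$ gives $\eps\int h_D^2\delta^{-2}\le\int h_D$. So $h_D$ is bounded in $L^2$, uniformly in $D$, and by interior estimates $h_D(x)$ stays bounded as $D\uparrow\Omega$.

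Put $S(\gamma_t)=\int_0^t\delta(\gamma(s))^{-2}ds$. By the Feynman--Kac formula, $h_D(x)=\int_{\PP_D}e^{\eps S}d\m_x$. Hence the density $\vr=e^{\eps S/p}$ has finite energy, and $\ell_\vr<\infty$ almost surely.

On $H_j$, the quantity $S$ increases by at least a fixed amount between $T_j$ and $T_{j+1}$. By the strong law for martingales, $S(\gamma_{T_j})\ge c_1j$ for all large $j$, a.s. Consequently $\sum e^{2c_2j}\delta_j^2\one_{H_j}<\infty$ a.s., with $2c_2=\eps c_1/p$. Applying \eqref{levy} to $\min(1,e^{2c_2j}\delta_j^2)$, we find that a.s.\ $\delta_j\le e^{-c_2j}$ for large $j$.

We may choose the curve above with this additional property. Then $\Lambda$ has finite length and ends on $\partial\Omega$. Each segment contributes at most $1$ to $\int ds/\delta$, and \eqref{holder} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{log}]
Along a line that eventually leaves every compact set we have $\delta\to0$. Since $|\nabla\delta|\le1$, the integral $\int ds/(\delta\log(1/\delta))$ diverges on its terminal part. So no line satisfies \eqref{line}, and every solution $u$ satisfies $u\le v$.
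\end{proof}

\subsection{The classical case.}
The next statement is a form of the uniqueness theorem of \cite{Ms,Dy,Ma}. We include it only to show how curves reduce to boundary points when the geometry permits.

\begin{proposition}\label{normal}
Let $\Omega$ be a bounded $C^2$ domain, $N\ge2$ and $V=0$. Then \eqref{line} holds along the inner normal segment at some point of $\partial\Omega$, whenever $u,v$ are positive solutions and $u(x)>v(x)$ for some $x$.
\end{proposition}

\begin{proof}
We use Ancona's theorem \cite{An}, recalled in \cite[\S2.1]{MM}, for the operator $\Delta-u^{q-1}$. Let $G$ be its Green function. Its positive solutions are integrals of minimal kernels $K(\cdot,y)$, $y\in\partial\Omega$, normalised by $K(x,y)=1$. Moreover $G(x,z)K(z,y)\ge c|z-y|^{2-N}$ for $z$ near $y$ on the inner normal.

Thus $Q^u_x$ is a mixture of the laws $P^y$ of the $K(\cdot,y)$-processes. By minimality, invariant sets have $P^y$-probability $0$ or $1$. By \eqref{pos} there is $y$ such that, $P^y$-a.s., $A^v<\infty$ and $v/u$ tends to a constant $\lambda<1$.

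Let $z_j$ be the point of the normal at distance $2^{-j}$ from $y$. Fix a small $r>0$, and let $O_j$ be the time spent in $B_j=B(z_j,r2^{-j})$. By Harnack's inequality, its mean $\int_{B_j}G(x,z)K(z,y)\,dz$ is at least $c4^{-j}$ for large $j$. From any starting point the mean is at most $C4^{-j}$, because $G$ is dominated by the Green function of $\Delta$. By the Markov property, the second moment is at most $2C4^{-j}$ times the first. The Paley--Zygmund inequality gives $P^y(O_j\ge c'4^{-j})\ge c'$.

Choose $L$ with $P^y(A^v>L)\le c'/2$. Integrating $A^v\ge c\sum v(z_j)^{q-1}O_j$ over $\{A^v\le L\}$ gives $\sum4^{-j}v(z_j)^{q-1}<\infty$. By \eqref{grad}, this is the first condition in \eqref{line}. Also, with positive probability infinitely many $B_j$ are visited. By \eqref{grad}, $\liminf(v/u)(z_j)\le\lambda e^{Cr}$, which is less than $1$ for small $r$.
\end{proof}

\appendix

\section{Non-uniqueness on the Martin boundary}\label{app}

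We show that a trace on the Martin boundary can fail to separate solutions of \eqref{Pmu}, even below the Hardy constant. The mechanism is the familiar one of the critical Fisher--KPP front.

Let $\Omega$ be the universal cover of $\mathbb C\setminus\{0\}$ with its flat metric and coordinates $z=e^{\xi_1+i\xi_2}$. Then $\delta=e^{\xi_1}$ and $C_H(\Omega)=0$. Put $b=2/(q-1)$ and $\mu=-m^2$, where $0<m<b$. Equation \eqref{Pmu} becomes
$$\Delta_\xi u-m^2u=e^{2\xi_1}u^q\quad\text{in }\R^2 .$$
The positive harmonic functions are $h(\xi)=\int_{|\omega|=m}e^{\omega\cdot\xi}\,d\pi(\omega)$.

Put $a=\sqrt{b^2-m^2}$ and $\mathbf e=(-a/b,m/b)$. The equation $\phi''+2a\phi'+a^2\phi=\phi^q$ has a bounded, positive, strictly decreasing solution with $\phi(s)\asymp se^{-as}$ as $s\to+\infty$; see \cite{Uc}. Direct substitution shows that
$$u_k(\xi)=e^{-b\xi_1}\phi(\mathbf e\cdot\xi+k),\qquad k\in\R,$$
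are distinct positive solutions. The ratio of any two of them is bounded.

\begin{proposition}
No $u_k$ dominates a positive moderate solution.
\end{proposition}

\begin{proof}
Suppose that $0<v\le u_k$ is moderate, with least harmonic majorant $h$. Then $h-v$ is a potential, so $v/h\to1$ along the $h$-process. After a time change, this process is a mixture of Brownian motions $\xi(t)$ with drift $2\omega$. For $\omega$ in the support of $\pi$ we have $\liminf t^{-1}\log h(\xi(t))\ge2m^2$ a.s.

Put $\omega_*=(-b,0)-a\mathbf e$. Then $|\omega_*|=m$, $\omega_*\cdot\mathbf e=0$ and $u_k\le C(1+|\xi|)e^{\omega_*\cdot\xi}$. Hence $\omega\cdot\omega_*\ge m^2$ for $\pi$-a.e.\ $\omega$, which forces $h=ce^{\omega_*\cdot\xi}$. It follows that $u_k/h\le Ce^{a\,\mathbf e\cdot\xi}$. But $\mathbf e\cdot\xi(t)$ is a Brownian motion without drift, so $\liminf v/h=0$ along the $h$-process. This is a contradiction.
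\end{proof}

In the fine trace of \cite{DK}, the singular set is unchanged when a solution is replaced by a comparable one, and the measure is built from the moderate solutions below it. So all the $u_k$ have the same fine trace on the Martin boundary. By Theorem~\ref{main}, they are distinguished by their flows.

\end{document}
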